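\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\und}{\;\mbox{ and }\;}
\newcommand{\vp}{\mathsf v}
\newcommand{\h}{\mathsf h}
\newcommand{\bdot}{\boldsymbol{\cdot}}

\begin{document}

\title[The Multiplicative Property for Zero-Sums]{A Short Proof of the Multiplicative Property for Zero-Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=(\Z/n\Z)\times(\Z/n\Z)$, let $k\in[0,n-1]$, and let $S$ be a sequence of $2n-2+k$ terms from $G$ whose nontrivial zero-sum subsequences all have length at least $2n-k$. Grynkiewicz and Liu proved that the conjectured description of such sequences is multiplicative in $n$, and Ebert and Grynkiewicz later established it for $n$ prime. We give a short proof of the multiplicative theorem. It quotes only the corresponding direct theorem and the boundary cases $k\in\{0,1,n-1\}$, which the original proof also quotes. Rather than determining the image of $S$ in a quotient and lifting it term by term, we find one long zero-sum subsequence or one term of multiplicity $n-1$, either of which determines $S$. The prime case then takes a few lines, so the same argument gives the whole characterization: if $k\in[2,n-2]$, then $S=e_1^{[n-1]}\bdot e_2^{[n-1]}\bdot(e_1+e_2)^{[k]}$ for some basis $(e_1,e_2)$ for $G$.
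\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

We write sequences multiplicatively, as in \cite{GH} and \cite{GL}, and start by fixing the conventions that we need.

\subsection*{Notation}
For integers $x$ and $y$, the interval $[x,y]$ consists of the integers $z$ with $x\leq z\leq y$. We write $C_n$ for a cyclic group of order $n$. A pair $(e_1,e_2)$ is a \textbf{basis} for $G=C_n\oplus C_n$ if $G=\la e_1\ra\oplus\la e_2\ra$.

A \textbf{sequence} $S=g_1\bdot\ldots\bdot g_\ell$ over an abelian group $G$ is a finite unordered list of elements of $G$, with repetition allowed. It has length $|S|=\ell$ and sum $\sigma(S)=g_1+\ldots+g_\ell$, and it is nontrivial if $\ell\geq1$. The multiplicity of $g$ in $S$ is $\vp_g(S)$, the largest multiplicity is $\h(S)$, and $g^{[j]}$ stands for $j$ copies of $g$. If $T$ is a subsequence of $S$, we write $T\mid S$ and denote the complementary subsequence by $S\bdot T^{[-1]}$. Subsequences $T_1,\ldots,T_t$ of $S$ are \textbf{disjoint} if $T_1\bdot\ldots\bdot T_t\mid S$. Maps and translations act term by term, giving sequences $\varphi(S)$ and $g+S$.

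A sequence is \textbf{zero-sum} if its sum is $0$, and \textbf{zero-sum free} if none of its nontrivial subsequences is zero-sum. A nontrivial zero-sum sequence is \textbf{minimal} if all its proper subsequences are zero-sum free. A nontrivial zero-sum sequence over $C_n\oplus C_n$ is \textbf{short} if its length is at most $n$.

\subsection*{Background}
Let $G=C_n\oplus C_n$ and $k\in[0,n-1]$. Wang and Zhao \cite{WZ} showed that $2n-1+k$ is the least length that forces a sequence over $G$ to have a nontrivial zero-sum subsequence of length at most $2n-1-k$. This evaluates an invariant of Delorme, Ordaz and Quiroz \cite{DOQ}, and its two ends are the classical formulas $\mathsf D(G)=2n-1$ and $\eta(G)=3n-2$ \cite[Theorem 5.8.3]{GH}. We call a sequence $S$ over $G$ \textbf{$k$-extremal} if $|S|=2n-2+k$ and $S$ has no nontrivial zero-sum subsequence of length at most $2n-1-k$. Such a sequence has, in particular, no short zero-sum subsequence. The description below is \cite[Conjecture 1.1]{GL}. It is now a theorem, but we keep its name for ease of comparison.

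\begin{conjecture}\label{conj}
Let $n\geq2$ and $k\in[0,n-1]$. Every $k$-extremal sequence $S$ over $C_n\oplus C_n$ has the following form with respect to a suitable basis $(e_1,e_2)$.
\begin{itemize}
\item[1.] For $k=0$, the sequence $S\bdot(-\sigma(S))$ is as in Item 2.
\item[2.] For $k=1$, we have $S=e_1^{[n-1]}\bdot(x_1e_1+e_2)\bdot\ldots\bdot(x_ne_1+e_2)$, where $x_i\in[0,n-1]$ and $x_1+\ldots+x_n\equiv1\pmod n$.
\item[3.] For $k\in[2,n-2]$, we have $S=e_1^{[n-1]}\bdot e_2^{[n-1]}\bdot(e_1+e_2)^{[k]}$.
\item[4.] For $k=n-1$, we have $S=e_1^{[n-1]}\bdot e_2^{[n-1]}\bdot(xe_1+e_2)^{[n-1]}$, where $x\in[1,n-1]$ and $\gcd(x,n)=1$.
\end{itemize}
\end{conjecture}

Items 1, 2 and 4 predate the conjecture. The first two are known as \textbf{Property B} and are due to Gao, Geroldinger, Grynkiewicz and Reiher \cite{GG,GGG,Gfix,Reiher}, with the case $n=9$ checked in \cite{BHS}. Item 4, the explicit form of Property C, was derived from them in \cite{GG,Schmid}. Grynkiewicz, Wang and Zhao \cite{GWZ} obtained Item 3 when $n\geq5$ is a power of a prime $p$, $k\leq\frac{2n+1}{3}$ and $p\nmid k$. Grynkiewicz and Liu then reduced the problem to primes by means of the following result \cite[Theorem 1.2]{GL}, which is our subject.

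\begin{theorem}\label{thm-mult}
Let $m,n\geq2$, $k_m\in[0,m-1]$, $k_n\in[0,n-1]$ and $k=k_mn+k_n$. Assume Conjecture \ref{conj} for $k_n$ in $C_n\oplus C_n$, and assume one of the following.
\begin{itemize}
\item[(a)] Conjecture \ref{conj} is true for $k_m$ in $C_m\oplus C_m$.
\item[(b)] $k_n\geq1$, $k_m\in[1,m-2]$, and Conjecture \ref{conj} is true for $k_m+1$ in $C_m\oplus C_m$.
\end{itemize}
Then every $k$-extremal sequence over $C_{mn}\oplus C_{mn}$ has the form given in Conjecture \ref{conj}.
\end{theorem}

Ebert and Grynkiewicz \cite{EG} settled the prime case and combined it with Theorem \ref{thm-mult} to reach the next statement. Our argument proves both theorems at once, and it uses no result from \cite{GL}, \cite{EG} or \cite{GWZ}.

\begin{theorem}\label{thm-all}
Conjecture \ref{conj} is true for all $n\geq2$ and $k\in[0,n-1]$.
\end{theorem}

The only earlier proof of Theorem \ref{thm-mult} that we know is the one in \cite{GL}. It splits $S$ into blocks that are zero-sum in the quotient $C_n\oplus C_n$, determines the image of all of $S$ in that quotient, and lifts this information through a long case analysis of exchanges between blocks. Along the way it needs stability lemmas for the conjectured forms, a subsequence sum bound conjectured by Hamidoune, and the classification of zero-sum sequences of length $sn-1$ having no nontrivial zero-sum subsequence of length less than $n$.

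From \cite{GL} we keep the initial block decomposition (Lemma \ref{lem-blocks}) and the device of adjoining one term when $k_n=0$. None of the other steps just listed is needed. The reason is Lemma \ref{lem-criterion}, by which one long zero-sum subsequence, or one term of the largest possible multiplicity, already forces Item 3. For primes, this is the plan followed in \cite{GWZ} and \cite{EG}, and the idea of applying Property B to an auxiliary sequence comes from \cite{EG}. We shorten that step and carry it out for every modulus. The main new point is that the hypothesis of Lemma \ref{lem-criterion} is easy to verify for a composite modulus. When $k_n\geq1$, a long zero-sum subsequence can be assembled directly from blocks. When $k_n=0$, deleting $k_m$ blocks with equal sums leaves a zero-sum free sequence of maximal length, and comparing two such deletions produces the required term.

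We do not reprove Property B. The proof in \cite{GL} quotes it too, including for $C_{mn}\oplus C_{mn}$, where it is the case $k\leq1$ of the conclusion. Here it is also applied in that group when $k\geq2$.

\section{Preparatory Lemmas}

The next two theorems are the only results that we quote. The first is contained in \cite[Theorem 2]{WZ}.

\begin{theirtheorem}\label{thm-direct}
Let $n\geq2$ and $k\in[0,n-1]$. Every sequence of at least $2n-1+k$ terms from $C_n\oplus C_n$ has a nontrivial zero-sum subsequence of length at most $2n-1-k$. In particular, every sequence of at least $3n-2$ terms has a short zero-sum subsequence.
\end{theirtheorem}

The second collects the boundary cases \cite{BHS,GG,GGG,Gfix,Reiher,Schmid}.

\begin{theirtheorem}\label{thm-boundary}
For every $n\geq2$, Conjecture \ref{conj} is true for $k\in\{0,1,n-1\}$. In particular, Item 2 describes every minimal zero-sum sequence of length $2n-1$ over $C_n\oplus C_n$, and it describes $Z\bdot(-\sigma(Z))$ for every zero-sum free sequence $Z$ of length $2n-2$.
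\end{theirtheorem}

Our first two lemmas are known, and we include their proofs for completeness. The first is a special case of a result that Girard \cite[Theorem 2.3]{Girard} deduced from the theorem of Alon, Friedland and Kalai \cite{AFK}.

\begin{lemma}\label{lem-prime}
Let $p$ be a prime, let $J\subseteq[1,p-1]$, and let $S$ be a sequence over $C_p\oplus C_p$ with $|S|\geq2p-1+|J|$. Then $S$ has a nontrivial zero-sum subsequence whose length is congruent modulo $p$ to no element of $J$.
\end{lemma}

\begin{proof}
Write the terms of $S$ as $(a_i,b_i)\in\mathbb F_p^2$ for $i\in[1,\ell]$. The polynomial
$$F=\Big(1-\big(\sum_ia_iX_i\big)^{p-1}\Big)\Big(1-\big(\sum_ib_iX_i\big)^{p-1}\Big)\prod_{j\in J}\Big(j-\sum_iX_i\Big)$$
over $\mathbb F_p$ has degree less than $\ell$. Each of its monomials therefore omits a variable, whence $\sum_{x\in\{0,1\}^\ell}(-1)^{x_1+\ldots+x_\ell}F(x)=0$. As $F(0)\neq0$, some nonzero $x\in\{0,1\}^\ell$ has $F(x)\neq0$. The terms with $x_i=1$ form the desired subsequence.
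\end{proof}

Whenever we work in $G=C_{mn}\oplus C_{mn}$ with $m,n\geq2$, we put $\varphi(g)=mg$ for $g\in G$, so that
$$\varphi(G)\cong C_n\oplus C_n\quad\und\quad\ker\varphi\cong C_m\oplus C_m.$$
A \textbf{block} is a nontrivial sequence $W$ over $G$ with $\varphi(W)$ zero-sum, that is, with $\sigma(W)\in\ker\varphi$. Its \textbf{excess} is $\max\{|W|-n,0\}$.

For other proofs of the next lemma, see \cite[Corollary 6.4]{GGS} and \cite{Fan}.

\begin{lemma}\label{lem-long}
Let $n\geq2$. Every zero-sum sequence $T$ over $C_n\oplus C_n$ with $|T|\geq2n$ has a short zero-sum subsequence.
\end{lemma}

\begin{proof}
Mark any one term of $T$, and let the \emph{weight} of a subsequence be its length with the marked term counted twice. We show, by induction on the modulus, that $T$ has a nontrivial zero-sum subsequence of weight at most the modulus.

Suppose the modulus is a prime $p$, and write $|T|=2p+j$. If $j\geq p-1$, apply Theorem \ref{thm-direct} to the unmarked terms. Otherwise, Lemma \ref{lem-prime} with $J=[1,j]$ gives a nontrivial zero-sum subsequence $U$ of unmarked terms with $|U|\notin[p+1,p+j]$. If $|U|\leq p$, take $U$. If not, take $T\bdot U^{[-1]}$, which contains the marked term and has length at most $p-1$.

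Suppose the modulus is $mn$ with $m,n\geq2$. As long as at least $2n$ terms of $T$ remain, the statement for $n$ lets us remove a block of weight at most $n$ (once the marked term is gone, any block of length at most $n$ will do). We arrive at a factorization $T=W_0\bdot W_1\bdot\ldots\bdot W_t$ into blocks, where $W_1,\ldots,W_t$ have weight at most $n$, and $W_0$ has length at most $2n-1$ and thus weight at most $2n$. From $2mn\leq|T|\leq2n-1+tn$ we get $t+1\geq2m$. Apply the statement for $m$ to the zero-sum sequence $\sigma(W_0)\bdot\ldots\bdot\sigma(W_t)$ with $\sigma(W_0)$ marked. This gives a nontrivial zero-sum subsequence of weight at most $m$, and the corresponding blocks form a zero-sum subsequence of $T$ of weight at most $mn$.
\end{proof}

Repeated application of Lemma \ref{lem-long} in $\varphi(G)$ splits any block into blocks of length at most $n$ and one block of length at most $2n-1$. Consequently,
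\begin{equation}\label{split}
\mbox{every block is a product of blocks of total excess at most $n-1$.}
\end{equation}

We come to the criterion for Item 3. For $n$ prime, the sequence $Z$ in its proof is what one gets by projecting the rank three sequence used in \cite{EG} back to rank two.

\begin{lemma}\label{lem-criterion}
Let $k\in[2,n-2]$ and let $S$ be a $k$-extremal sequence over $C_n\oplus C_n$. If $S$ has a zero-sum subsequence of length at least $2n-1$, or if $\h(S)\geq n-1$, then $S=e_1^{[n-1]}\bdot e_2^{[n-1]}\bdot(e_1+e_2)^{[k]}$ for some basis $(e_1,e_2)$.
\end{lemma}

\begin{proof}
Since $S$ has no short zero-sum subsequence, Lemma \ref{lem-long} shows that
\begin{equation}\label{window}
\mbox{every nontrivial zero-sum subsequence of $S$ has length in $[2n-k,2n-1]$.}
\end{equation}
One of length $2n-1$ is minimal, as otherwise it would split into two parts, one of them short. By Theorem \ref{thm-boundary}, it has a term of multiplicity $n-1$. So, under either hypothesis, we can write $S=e_1^{[n-1]}\bdot T$ with $|T|=n-1+k$. No term of $T$ lies in $\la e_1\ra$, since it would form a short zero-sum with copies of $e_1$.

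We claim that the sequence
$$Z=e_1^{[n-1-k]}\bdot(-e_1+T),$$
of length $2n-2$, is zero-sum free. Suppose $e_1^{[j]}\bdot(-e_1+U)$ is a nontrivial zero-sum sequence, where $j\in[0,n-1-k]$ and $U\mid T$. Then $U$ is nontrivial by \eqref{window}, and $\sigma(U)=(|U|-j)e_1$. Choose $i\in[0,n-1]$ with $i\equiv j-|U|\pmod n$. Then $e_1^{[i]}\bdot U$ is a nontrivial zero-sum subsequence of $S$ with length congruent to $j$ modulo $n$. This contradicts \eqref{window} and proves the claim.

By Theorem \ref{thm-boundary}, there is a basis $(f,f')$ such that $\vp_f(Z)\in\{n-2,n-1\}$ and all other terms of $Z$ lie in $f'+\la f\ra$. Since $\vp_{e_1}(Z)=n-1-k\in[1,n-3]$, we have $e_1\neq f$, and so $e_1\in f'+\la f\ra$. Put $e_2=e_1+f$. Then $(e_1,e_2)$ is a basis, $\vp_{e_2}(T)\in\{n-2,n-1\}$, and each term $g\neq e_2$ of $T$ has the form
$$g=2e_1+zf=(2-z)e_1+ze_2\quad\mbox{ with $z\in[0,n-1]$}.$$
Here $z\neq0$ because $g\notin\la e_1\ra$. If $z\geq2$, then $e_1^{[z-2]}\bdot e_2^{[n-z]}\bdot g$ is a zero-sum subsequence of $S$ of length $n-1$, contrary to \eqref{window}. Thus $g=e_1+e_2$. Finally, if $\vp_{e_2}(T)=n-2$, then $S$ contains the zero-sum sequence $e_1^{[n-1-k]}\bdot e_2^{[n-1-k]}\bdot(e_1+e_2)^{[k+1]}$ of length $2n-1-k$, again contrary to \eqref{window}. Hence $T=e_2^{[n-1]}\bdot(e_1+e_2)^{[k]}$.
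\end{proof}

The following lemma records all that we use about the conjectured forms in the two smaller groups.

\begin{lemma}\label{lem-forms}
Let $k\in[1,n-1]$ and let $S$ be a $k$-extremal sequence over $C_n\oplus C_n$ having the form given in Conjecture \ref{conj}.
\begin{itemize}
\item[1.] Each term of $S$ lies in a zero-sum subsequence of length $2n-1$.
\item[2.] We have $\h(S)\geq k$, and deleting any $k$ equal terms from $S$ leaves a zero-sum free sequence.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly $\h(S)\geq n-1\geq k$. If $k=1$, then $S$ is a minimal zero-sum sequence of length $2n-1$, and both parts follow. Otherwise, $S=e_1^{[n-1]}\bdot e_2^{[n-1]}\bdot(xe_1+e_2)^{[k]}$, where $\gcd(x,n)=1$ and either $x=1$ or $k=n-1$. Its nontrivial zero-sum subsequences are exactly
$$U_j=e_1^{[i_j]}\bdot e_2^{[n-j]}\bdot(xe_1+e_2)^{[j]}\quad\mbox{ for $j\in[1,k]$},$$
where $i_j\in[1,n-1]$ and $i_j\equiv-xj\pmod n$. Some $j\in[1,k]$ satisfies $xj\equiv1\pmod n$, and this $U_j$ has length $2n-1$ and contains all three elements, giving Part 1. The numbers of copies of the three elements left out of $U_j$ are $n-1-i_j$, $j-1$ and $k-j$. All are less than $k$, since the first equals $j-1$ when $x=1$ and is always at most $n-2$. Thus no $U_j$ survives the deletion of $k$ equal terms, giving Part 2.
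\end{proof}

Lastly, we need the standard count from the inductive method. It corresponds to Claims A and B in the proofs in \cite[Section 3]{GL}.

\begin{lemma}\label{lem-blocks}
Let $m,n\geq2$, $k_m\in[0,m-1]$, $k_n\in[0,n-1]$ and $k=k_mn+k_n$. Let $S$ be a $k$-extremal sequence over $C_{mn}\oplus C_{mn}$, and put $r=2m-2+k_m$.
\begin{itemize}
\item[1.] If $W_1,\ldots,W_t$ are disjoint blocks in $S$ of total excess at most $n-1-k_n$, then $t\leq r$. If $t=r$, then $\sigma(W_1)\bdot\ldots\bdot\sigma(W_r)$ is $k_m$-extremal over $\ker\varphi$.
\item[2.] There is a factorization $S=W\bdot W_1\bdot\ldots\bdot W_r$ in which $W_1,\ldots,W_r$ are blocks of length $n$ and $\varphi(W)$ is $k_n$-extremal over $\varphi(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
1. Any $2m-1-k_m$ or fewer of the blocks have total length at most
$$(2m-1-k_m)n+n-1-k_n=2mn-1-k.$$
Hence $\sigma(W_1)\bdot\ldots\bdot\sigma(W_t)$ has no nontrivial zero-sum subsequence of length at most $2m-1-k_m$. This gives the second assertion, and the first follows by Theorem \ref{thm-direct}.

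2. As $|S|=(r-1)n+3n-2+k_n$, Theorem \ref{thm-direct} lets us remove, one after another, blocks $W_1,\ldots,W_r$ of length at most $n$. The remainder $W$ has $|W|\geq2n-2+k_n$, with equality only if $|W_i|=n$ for all $i$. By Part 1, $W$ contains no block of length at most $2n-1-k_n$. Thus Theorem \ref{thm-direct} forces equality, and $\varphi(W)$ is $k_n$-extremal.
\end{proof}

\section{The Main Proof}

The way in which we verify the hypothesis of Lemma \ref{lem-criterion} depends on whether $n$ divides $k$. We first treat the case $k_n=0$, where we look for a term of multiplicity $mn-1$.

\begin{proposition}\label{prop-zero}
Let $m,n\geq2$ and let $k=k_mn$ with $k_m\in[1,m-1]$. If Conjecture \ref{conj} is true for $k_m$ in $C_m\oplus C_m$, then it is true for $k$ in $C_{mn}\oplus C_{mn}$.
\end{proposition}

\begin{proof}
Note that $k\in[2,mn-2]$. Let $S$ be $k$-extremal over $C_{mn}\oplus C_{mn}$ and put $r=2m-2+k_m$. Call $R\mid S$ \emph{removable} if it is a product of $k_m$ blocks of length $n$ that all have the same sum. By Lemma \ref{lem-blocks}, $S$ contains $r$ disjoint blocks of length $n$ whose sums form a $k_m$-extremal sequence, so a removable subsequence exists by Lemma \ref{lem-forms}.2.

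Let $R$ be any removable subsequence, and set
$$Z=S\bdot R^{[-1]}\quad\und\quad g=-\sigma(Z).$$
Then $|Z|=2mn-2$. Since $\sigma(S\bdot g)=\sigma(R)\in\ker\varphi$, the sequence $S\bdot g$ is a block, and its length is $(r+2)n-1$.

\subsection*{Claim A} Every block contained in $S\bdot g$ has length at least $n$.

\begin{proof}
Suppose $V\mid S\bdot g$ is a block with $|V|\leq n-1$. Its complement is a block of length at least $(r+1)n$. By \eqref{split}, the complement is a product of $t$ blocks of total excess at most $n-1$, and $tn+n-1\geq(r+1)n$ gives $t\geq r+1$. Add $V$ to these blocks, and then discard the block holding the adjoined term $g$. At least $r+1$ disjoint blocks in $S$ remain, with total excess at most $n-1$, contrary to Lemma \ref{lem-blocks}.1.
\end{proof}

\subsection*{Claim B} The sequence $Z$ is zero-sum free.

\begin{proof}
Otherwise $Z\bdot g=U\bdot U'$, where $U$ and $U'$ are nontrivial zero-sum sequences and $U'$ holds the adjoined term $g$. Applying \eqref{split} to each of $U$ and $U'$, we factor $Z\bdot g$ into $t$ blocks of total excess $E\leq2n-2$. Claim A gives $2mn-1=tn+E$, whence $E=n-1$ and $t=2m-1$. Discard the block holding $g$, and add the $k_m$ blocks of $R$. We obtain $r$ disjoint blocks in $S$ of total excess at most $n-1$, so their sums form a $k_m$-extremal sequence by Lemma \ref{lem-blocks}.1. By hypothesis and Lemma \ref{lem-forms}.2, deleting the $k_m$ equal sums that come from $R$ leaves a zero-sum free sequence. But what is left includes the sums of all the blocks of $U$, and these add up to $\sigma(U)=0$, a contradiction.
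\end{proof}

In view of Lemma \ref{lem-criterion}, it suffices to show $\h(S)\geq mn-1$, so assume $\h(S)\leq mn-2$. By Claim B and Theorem \ref{thm-boundary}, some element has multiplicity $mn-1$ in $Z\bdot g$, and by our assumption it can only be $g$. Thus, for every removable $R$, there is an element $g$ with
\begin{equation}\label{popular}
\vp_g(S\bdot R^{[-1]})=mn-2\quad\und\quad\varphi(g)=-\varphi(\sigma(S)).
\end{equation}
Fix one such $g$. As $k\leq mn-2$ and $g^{[n]}$ is a block, $R'=g^{[k]}$ is itself a removable subsequence. Let $g'$ be the element that \eqref{popular} provides for $R'$. Then $mg'=mg$, while $g'\neq g$ because $g$ occurs at most $mn-2-k$ times in $S\bdot(R')^{[-1]}$. Both $g$ and $g'$ occur $mn-2$ times in $S$, and $2\leq m\leq mn-2$. Therefore $g^{[m]}\bdot(g')^{[mn-m]}$ is a subsequence of $S$. It has length $mn$ and sum $mg-mg'=0$, contradicting that $S$ has no short zero-sum subsequence.
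\end{proof}

When $k_n\geq1$, we look instead for a zero-sum subsequence of length at least $2mn-1$.

\begin{proposition}\label{prop-nonzero}
Let $m,n\geq2$ and let $k=k_mn+k_n\in[2,mn-2]$ with $k_m\in[0,m-1]$ and $k_n\in[1,n-1]$. Assume Conjecture \ref{conj} for $k_n$ in $C_n\oplus C_n$ and, if $k_m\leq m-2$, also for $k_m+1$ in $C_m\oplus C_m$. Then it is true for $k$ in $C_{mn}\oplus C_{mn}$.
\end{proposition}

\begin{proof}
Let $S$ be $k$-extremal over $C_{mn}\oplus C_{mn}$, and write $S=W\bdot W_1\bdot\ldots\bdot W_r$ as in Lemma \ref{lem-blocks}.2, where $r=2m-2+k_m$. By Lemma \ref{lem-forms}.1 applied to $\varphi(W)$, there is a block $W_0\mid W$ of length $2n-1$. Set
$$A=\sigma(W_1)\bdot\ldots\bdot\sigma(W_r)\quad\und\quad B=\sigma(W_0)\bdot A.$$
It suffices to find a zero-sum subsequence of $B$ that uses the term $\sigma(W_0)$ and has length at least $2m-1$. Indeed, the corresponding blocks then form a zero-sum subsequence of $S$ of length at least $(2n-1)+(2m-2)n=2mn-1$, and Lemma \ref{lem-criterion} applies.

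\subsection*{Case 1:} $k_m\leq m-2$.

Any $2m-2-k_m$ or fewer of the blocks $W_0,\ldots,W_r$ have total length at most
$$(2m-2-k_m)n+n-1=2mn-1-(k_m+1)n<2mn-1-k.$$
Hence $B$ is $(k_m+1)$-extremal over $\ker\varphi$, and Lemma \ref{lem-forms}.1 gives the required subsequence.

\subsection*{Case 2:} $k_m=m-1$.

Here $|A|=3m-3$, and $A$ has no nontrivial zero-sum subsequence of length at most $m$ by Lemma \ref{lem-blocks}.1. By Theorem \ref{thm-direct}, $A\bdot(-\sigma(B))$ does have one, which must use the adjoined term. So $\sigma(B)=\sigma(A')$ for some possibly trivial $A'\mid A$ with $|A'|\leq m-1$. Now $\sigma(W_0)\bdot A\bdot(A')^{[-1]}$ is zero-sum and has length at least $2m-1$, as required.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorems \ref{thm-mult} and \ref{thm-all}]
We prove Conjecture \ref{conj} in $C_N\oplus C_N$, for all $k\in[0,N-1]$, by induction on $N\geq2$. By Theorem \ref{thm-boundary}, we may assume $k\in[2,N-2]$.

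Suppose $N=p$ is prime and $S$ is $k$-extremal. Lemma \ref{lem-prime}, applied with the $(k-1)$-element set $J=[p-k,p-2]$, gives a nontrivial zero-sum subsequence of $S$ whose length is not in $[2p-k,2p-2]$. Its length is then at least $2p-1$, and Lemma \ref{lem-criterion} gives Item 3.

Suppose $N=mn$ with $m,n\geq2$, and write $k=k_mn+k_n$ with $k_n\in[0,n-1]$. By induction, the conjecture is true in $C_m\oplus C_m$ and in $C_n\oplus C_n$ for all parameters. It follows for $k$ in $C_N\oplus C_N$ by Proposition \ref{prop-zero} if $k_n=0$, and by Proposition \ref{prop-nonzero} if $k_n\geq1$.

This proves Theorem \ref{thm-all}. In particular, the conclusion of Theorem \ref{thm-mult} holds under either of the alternatives (a) and (b).
\end{proof}

\end{document}
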